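\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, left=1in, right=1in, top=1.25in, bottom=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\MK}[1]{\mathcal{M}_{#1}(\C)}
\newcommand{\Herm}{\mathsf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Htr}{\mathcal{H}}
\newcommand{\Rtr}{\mathcal{R}}
\newcommand{\ptr}{\mathcal{T}_N}
\newcommand{\gf}{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

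\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{result}{Result}[section]
\newtheorem{lemma}[result]{Lemma}

\newenvironment{remarks}{%
  \par\vspace{1ex}
  \noindent\textbf{Remarks.}\begin{itemize}\setlength\itemsep{2pt}}%
  {\end{itemize}\par\vspace{1ex}}

\title{$\mathcal{R}$-transforms for non-Hermitian random matrices with many blocks:\\
a sharp subordination relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousseyroux recently defined a matrix-valued $\mathcal R$-transform for non-Hermitian matrices made of $K\times K$ blocks of size $N$, as the logarithmic gradient of a spherical integral. He conjectured that it obeys a subordination relation when $K$ is fixed and $N\to\infty$. We prove the relation at finite $N$, for arbitrary block matrices of bounded norm, with an error of order $K/N$. This order is optimal, so the relation holds uniformly exactly when $K=o(N)$. The proof covers every spectral parameter for which the Hermitized matrix is uniformly positive. It rests on an estimate for the spherical integral and its gradient whose constants do not depend on the number of blocks. For random ensembles, we show that the annealed form of the conjecture is false in general and give a sufficient condition for it.
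\end{abstract}

\section{Introduction}
\label{sec:intro}

Sums of block matrices in generic relative position are a basic model of structured disorder. They have the form
\begin{equation}\label{eq:model}
\bM_{ij}=\bA_{ij}+\bV\bB_{ij}\bV^{*},\qquad 1\le i,j\le K,
\end{equation}
where the blocks are $N\times N$ and $\bV$ is one Haar unitary matrix. Non-Hermitian block models describe networks with several populations \cite{ARS}, and they linearize polynomials in random matrices \cite{MS}. The number $K$ measures how much structure is kept. We ask how large it may be, compared with $N$, before the description of \eqref{eq:model} by spherical integrals breaks down.

On the side of free probability, the model is well understood. For fixed $K$, the two summands become free over the algebra of scalar block matrices \cite{Voi98,MS}. Their limit is governed by the operator-valued $R$-transform \cite{Voi95} and by analytic subordination \cite{BMS}. Approximate subordination at finite $N$ goes back to \cite{PV,Kargin}, and to \cite{BBC} for matrix arguments. For growing $K$, Parraud \cite{Parraud} compared expected normalized traces with their free counterparts, with error $O(K^2N^{-2}\log^2N)$. Curran and Speicher \cite{CS} showed that freeness can fail over an infinite-dimensional algebra. These results do not involve spherical integrals.

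The link between spherical integrals and $R$-transforms was proved for one Hermitian matrix by Guionnet and Ma\"ida \cite{GM}. It was extended to ranks $o(N)$ in \cite{CSn,HK} and to bi-invariant matrices in \cite{BG}. Unitary integrals with a fixed polynomial potential were treated at small coupling in \cite{CGM}. For block matrices, the closest rigorous work that we know is that of Bohnacker and M\"uller \cite{BM}. They compute the limiting exponent of a fixed number of coupled integrals of rank $O(N^{1/2-\epsilon})$, for an $R$-cyclic limit and diagonal arguments.

Bousseyroux and Potters \cite{BP1} proposed to define non-Hermitian $\Rtr$-transforms through a spherical integral, which they later analyzed at saddle-point level \cite{BP2}. Bousseyroux \cite{Bou} extended the definition to fixed $K$. Using replicas, he obtained a conjectural subordination relation for \eqref{eq:model}, recalled in \eqref{eq:conj} below.

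Here we prove that relation and determine how many blocks it tolerates. Our contributions are as follows.
\begin{itemize}\setlength{\itemsep}{2pt}
\item We evaluate the logarithm of the rank-$K$ spherical integral of an \emph{arbitrary} block matrix up to $O(K^2)$, and its $\Rtr$-transform up to $O(K/N)$, throughout the delocalized phase (Section~\ref{sec:spherical}). No limiting distribution is assumed, and outliers are allowed.
\item We prove the subordination relation \emph{at finite $N$}, with error $O(K/N)$, at any fixed distance above the spectrum of the Hermitized matrix (Section~\ref{sec:result}).
\item For fixed $K$ we deduce the conjecture of \cite{Bou} for deterministic $\bA,\bB$, together with its analytic continuation. We show that its annealed version needs a further hypothesis, and we supply one (Section~\ref{sec:fixed}).
\item We show that the order $K/N$ is attained, and that the positivity assumption cannot be dropped (Section~\ref{sec:example}).
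\end{itemize}
We do not treat the localized phase of the integral, nor the limit $\omega\to0$ that is used in \cite{Bou} to locate spectral boundaries.

\section{Notation and the conjectured relation}
\label{sec:notation}

Let $d\le N$, and let $\Herm_d$ be the space of Hermitian $d\times d$ matrices. We identify $X\in\MK{d}$ with $X\otimes\1_N$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. For $X\in\MK d$ we also use the normalized Frobenius norm
\[
\|X\|_2:=d^{-1/2}\|X\|_F .
\]
The normalized partial trace $\ptr=\mathrm{id}\otimes\frac1N\Tr$ is positive and satisfies
\begin{equation}\label{eq:T}
\|\ptr[T]\|\le\|T\|,\qquad \|\ptr[T]\|_F\le N^{-1/2}\|T\|_F .
\end{equation}

A vector $\phi\in\C^d\otimes\C^N$, of Euclidean norm $|\phi|$, is also viewed as a $d\times N$ matrix $\Phi$. Its overlap matrix is
\[
Q(\phi):=\ptr[\phi\phi^*]=\Phi\Phi^*/N .
\]
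For $\Gamma>0$, let $\sigma_\Gamma$ be the law of $\Phi=\sqrt N\,\Gamma^{1/2}W$, where $W$ consists of $d$ rows of a Haar unitary matrix. It is the uniform measure on $\{Q=\Gamma\}$.

\begin{definition}
For a Hermitian $H\in\MK d\otimes\MK N$, set
\[
\cG^N_H(\Lambda):=\ptr\bigl[(\Lambda-H)^{-1}\bigr],\qquad
I_H(\Gamma):=\int e^{\langle\phi,H\phi\rangle}\,\sigma_\Gamma(d\phi),\qquad
\Rtr^N_H:=\frac1N\nabla\log I_H .
\]
The gradient is taken in $\Herm_d$, for the scalar product $\Tr XY$. We denote by $\mu_{H,\Gamma}$ the probability measure proportional to $e^{\langle\phi,H\phi\rangle}\sigma_\Gamma$.
\end{definition}

For a $K\times K$ block matrix $\bM$ we take $d=2K$ and put
\[
\widehat\bM:=\begin{pmatrix}0&\bM\\ \bM^*&0\end{pmatrix},\qquad
\cC_\bM(\Omega):=\Omega-\widehat\bM,\qquad
\Omega(\omega,Z):=\begin{pmatrix}\omega\1_K&Z\\ Z^*&\omega\1_K\end{pmatrix}.
\]
A subscript $\bM$ stands for $H=\widehat\bM$. For deterministic $\bB$, the rank-$K$ transforms of \cite{Bou} are
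\[
\Htr^K_\bB=\lim_{N\to\infty}\frac1{2N}\log I_\bB,\qquad \Rtr^K_\bB=2\nabla\Htr^K_\bB .
\]
For random $\bB$, that paper uses the \emph{annealed} convention, in which $I_\bB$ is replaced by $\E I_\bB$. With $\cG=\lim\cG^N$, its Result~4.1 is the prediction that, for fixed $K$ and $\Omega=\Omega(\omega,Z)$ with $\omega$ large,
\begin{equation}\label{eq:conj}
\cG_\bM(\Omega)=\cG_\bA\Bigl(\Omega-\Rtr^K_\bB\bigl(\cG_\bM(\Omega)\bigr)\Bigr).
\end{equation}
Other values of $\omega$ are to be reached by analytic continuation.

We record some elementary identities. For $X\in\Herm_d$ and invertible $S\in\MK d$,
\begin{equation}\label{eq:cov}
I_{H+X}(\Gamma)=e^{N\Tr X\Gamma}I_H(\Gamma),\qquad I_H(S\Gamma S^*)=I_{S^*HS}(\Gamma).
\end{equation}
Differentiating the second one at $S=\1$ gives
\begin{equation}\label{eq:Rmoment}
\Rtr^N_H(\Gamma)\,\Gamma=\int\ptr[H\phi\phi^*]\,\mu_{H,\Gamma}(d\phi).
\end{equation}
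For Hermitian $\Lambda,\Lambda'>H$, the resolvent identity gives
\begin{equation}\label{eq:mono}
\Tr\bigl[(\Lambda-\Lambda')\bigl(\cG^N_H(\Lambda')-\cG^N_H(\Lambda)\bigr)\bigr]
\ge\frac{\|\Lambda-\Lambda'\|_F^2}{\|\Lambda-H\|\,\|\Lambda'-H\|}.
\end{equation}
Hence $\cG^N_H$ is a diffeomorphism from $\{\Lambda>H\}$ onto its image. There, Voiculescu's operator-valued transform is given by
\begin{equation}\label{eq:Rfree}
\Rtr^{\rm free}_H\bigl(\cG^N_H(\Lambda)\bigr)=\Lambda-\cG^N_H(\Lambda)^{-1}.
\end{equation}
The same formula defines a holomorphic germ for each $\Lambda\in\MK d$ at which the rational map $\cG^N_H$ is defined and has invertible value and differential. These $\Lambda$ form the complement of a proper algebraic subset, which is dense and connected. The germs are therefore analytic continuations of one another. We call them the \emph{branches} $\widetilde\Rtr_H$.

\section{Rank-\texorpdfstring{$K$}{K} spherical integrals at finite \texorpdfstring{$N$}{N}}
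\label{sec:spherical}

The following estimate is the main new ingredient. It is proved in Appendix~\ref{app:spherical}.

\begin{result}\label{res:sph}
For every $\kappa\ge1$ there is a constant $C$ with the following property. Let $d\le N$, let $H\in\MK d\otimes\MK N$ be Hermitian, and let $\Lambda,\Gamma\in\Herm_d$ satisfy
\[
\kappa^{-1}\le\Lambda-H\le\kappa,\qquad \kappa^{-1}\le\Gamma\le\kappa .
\]
Then
\begin{equation}\label{eq:sphA}
\Bigl|\log I_H(\Gamma)-N\bigl(\Tr\Lambda\Gamma-d-\log\det\Gamma\bigr)+\log\det(\Lambda-H)\Bigr|
\le C\Bigl(d^2+N\|\Gamma-\cG^N_H(\Lambda)\|_F^2\Bigr)
\end{equation}
and
\begin{equation}\label{eq:sphB}
\bigl\|\Rtr^N_H(\Gamma)-\Lambda+\Gamma^{-1}\bigr\|_2\le C\Bigl(\frac dN+\|\Gamma-\cG^N_H(\Lambda)\|_2\Bigr).
\end{equation}
\end{result}

\begin{remarks}
\item \textbf{The two transforms.} At $\Gamma=\cG^N_H(\Lambda)$, the bound \eqref{eq:sphB} reads $\|\Rtr^N_H(\Gamma)-\Rtr^{\rm free}_H(\Gamma)\|_2\le Cd/N$.
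\item \textbf{Earlier cases.} The one-matrix integrals of \cite{GM,CSn,HK} correspond to a single tensor product $H=X\otimes H_0$. Here the $d^2$ blocks of $H$ are arbitrary. For $K=1$, \eqref{eq:sphA} gives the delocalized formula predicted in \cite{BP2}.
\end{remarks}

At small overlap we also have a bound in operator norm.

\begin{lemma}\label{lem:op}
If $N\ge6d$ and $\|H\|\,\|\Gamma\|\le1/8$, then $\|\Rtr^N_H(\Gamma)\|\le4\|H\|\,\|\Gamma\|\,\|\Gamma^{-1}\|$.
\end{lemma}

\begin{proof}
We use the Brascamp--Lieb inequality \cite{BL}: a density $e^{-U}$ on a convex set, with $\nabla^2U\ge a>0$, satisfies $\Var f\le a^{-1}\E|\nabla f|^2$.

We first claim that under any linear tilt $\propto e^{\re\langle h,\phi\rangle}\sigma_\Gamma$,
\begin{equation}\label{eq:lin}
\Var\re\langle u,\phi\rangle\le\|\Gamma\|\,|u|^2\qquad\text{for all }u.
\end{equation}
It suffices to take $\Gamma=\1$. The rows of $h$ and $u$ lie in a common subspace of dimension $2d$. After a rotation, only a $d\times2d$ corner $x$ of $\Phi$ is involved. Its density is proportional to $\det(\1-xx^*/N)^{N-3d}$ on $\{\|x\|<\sqrt N\}$ \cite{Col}. The potential $(N-3d)\sum_{k\ge1}k^{-1}\Tr(xx^*/N)^k$ is a sum of convex terms, and the first has Hessian $2(N-3d)/N\ge1$. This proves \eqref{eq:lin}.

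We now use the Gaussian decoupling of Bauerschmidt and Bodineau \cite{BB}. Put $H_+=H+\|H\|\ge0$. Then $\mu_{H,\Gamma}$ is the $\phi$-marginal of the law proportional to
\[
\exp\bigl(-|y|^2+2\re\langle H_+^{1/2}y,\phi\rangle\bigr)\,dy\,\sigma_\Gamma(d\phi),\qquad y\in\C^{dN}.
\]
By \eqref{eq:lin}, the potential of the $y$-marginal has Hessian at least $2-8\|H\|\|\Gamma\|\ge1$. Let $f=\re\langle u,\phi\rangle$ with $|u|=1$. By \eqref{eq:lin} and Cauchy--Schwarz,
\[
\Var(f\mid y)\le\|\Gamma\|,\qquad |\nabla_y\E[f\mid y]|^2\le8\|H\|\|\Gamma\|^2\le\|\Gamma\| .
\]
Hence $\Var f\le2\|\Gamma\|$. Since $\mu_{H,\Gamma}$ is even, $\int\phi\phi^*d\mu_{H,\Gamma}\le4\|\Gamma\|$. Now apply \eqref{eq:Rmoment}.
\end{proof}

\section{The rank-\texorpdfstring{$K$}{K} subordination relation for \texorpdfstring{$K=o(N)$}{K=o(N)}}
\label{sec:result}

Our main result involves the spherical transforms $\Rtr^N$ themselves, with no limit taken.

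\begin{result}\label{res:main}
For all $L,\delta>0$ there are $c,C>0$ with the following property. Let $K\le cN$ and $0\le t\le cN$, and set
\[
\eta:=\frac{K+\sqrt{Kt}}{N}.
\]
Let $\bA,\bB$ be deterministic block matrices and let $\Omega\in\Herm_{2K}$, all three of norm at most $L$. Define $\bM$ by \eqref{eq:model}. Outside an event of probability at most $e^{-t}$, the inequality $\cC_\bM(\Omega)\ge\delta$ implies the following statements for $\Gamma:=\cG^N_\bM(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item $\bigl\|\Gamma^{-1}+\Rtr^N_\bA(\Gamma)+\Rtr^N_\bB(\Gamma)-\Omega\bigr\|_2\le C\eta$.
\item There is $E\in\Herm_{2K}$ with $\|E\|_2\le C\eta$ such that
\[
\bigl\|\Gamma-\cG^N_\bA\bigl(\Omega-\Rtr^N_\bB(\Gamma)+E\bigr)\bigr\|\le C\eta .
\]
\item Suppose either that $\Omega=\Omega(\omega,Z)$ with $\omega\ge11\max(\|\bA\|,\|\bB\|,\|Z\|)$, or that $\sqrt K\eta\le c$. Then
\begin{equation}\label{eq:main}
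\Bigl\|\cG^N_\bM(\Omega)-\cG^N_\bA\Bigl(\Omega-\Rtr^N_\bB\bigl(\cG^N_\bM(\Omega)\bigr)\Bigr)\Bigr\|_2\le C\eta .
\end{equation}
\end{enumerate}
\end{result}

The proof combines Section~\ref{sec:spherical} with the next lemma, which is a version of the approximate subordination of \cite{PV,Kargin,BBC} that is uniform in $K$. It is proved in Appendix~\ref{app:loop}. The symbol $O(\cdot)$ refers to the operator norm, and constants depend only on $L$ and $\delta$.

\begin{lemma}\label{lem:loop}
Let $\bA,\bB$ and $\Omega\in\MK{2K}$ have norm at most $L$, and let $K/N$ be below a small constant. Assume one of the following:
\[
\text{(H)}\quad\Omega=\Omega^*\ \text{ and }\ \E\lambda_{\min}(\cC_\bM(\Omega))\ge\delta/2;
\qquad\qquad
\text{(D)}\quad\im\Omega\le-\delta .
\]
Then there are deterministic $\bar\gf,\Lambda_\bA,\Lambda_\bB\in\MK{2K}$, with $\bar\gf,\bar\gf^{-1},\Lambda_\bA,\Lambda_\bB=O(1)$, such that
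\begin{equation}\label{eq:loop}
\cG^N_\bA(\Lambda_\bA)-\bar\gf,\qquad
\cG^N_\bB(\Lambda_\bB)-\bar\gf,\qquad
\Lambda_\bA+\Lambda_\bB-\Omega-\bar\gf^{-1}
\qquad\text{are all }O(K/N).
\end{equation}
In case (H), $\Lambda_\bA,\Lambda_\bB$ are Hermitian and $\cC_\bA(\Lambda_\bA),\cC_\bB(\Lambda_\bB)\ge c_1$ for a constant $c_1>0$. In case (D), $\im\Lambda_\bA,\im\Lambda_\bB\le-c_1$. Outside an event of probability at most $e^{-t}$ we have $\cG^N_\bM(\Omega)=\bar\gf+O(\eta)$, provided in case (H) that $\cC_\bM(\Omega)\ge\delta/4$.
\end{lemma}

\begin{proof}[Proof of Result~\ref{res:main}]
A real function $f$ on $\mathrm U(N)$ that is $\ell$-Lipschitz for $\|\cdot\|_F$ satisfies
\begin{equation}\label{eq:conc}
\Prob(f\ge\E f+u)\le e^{-c_*Nu^2/\ell^2},
\end{equation}
with a universal $c_*>0$ \cite{MM}. The function $\lambda_{\min}(\cC_\bM(\Omega))$ is $2L$-Lipschitz in $\bV$. If (H) fails, the event $\cC_\bM(\Omega)\ge\delta$ therefore has probability at most $e^{-cN}\le e^{-t}$, and there is nothing to prove.

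Assume (H). By Lemma~\ref{lem:loop} we may suppose that $\Gamma=\bar\gf+O(\eta)$. Also $(3L)^{-1}\le\Gamma\le\delta^{-1}$. Result~\ref{res:sph} is deterministic, so it applies to the random matrix $\Gamma$. It gives
\[
\|\Rtr^N_\bA(\Gamma)-\Lambda_\bA+\Gamma^{-1}\|_2+\|\Rtr^N_\bB(\Gamma)-\Lambda_\bB+\Gamma^{-1}\|_2\le C\eta .
\]
Together with \eqref{eq:loop}, this proves (i). It also proves (ii), with $E:=\Lambda_\bA-\Omega+\Rtr^N_\bB(\Gamma)$.

For (iii), it is enough to bound $\cC_\bA(\Omega-\Rtr^N_\bB(\Gamma))=\cC_\bA(\Lambda_\bA-E)$ below by a positive constant. Indeed, the resolvent identity and \eqref{eq:T} then give
\[
\|\cG^N_\bA(\Lambda_\bA)-\cG^N_\bA(\Lambda_\bA-E)\|_2\le C\|E\|_2 .
\]
If $\sqrt K\eta\le c$ with $c$ small, then $\|E\|\le\sqrt{2K}\,\|E\|_2\le c_1/2$, which suffices. In the other case write $\omega=11w$. Then $8w\le\cC_\bM(\Omega)\le14w$, so $w\ge\delta/14$, $\|\Gamma\|\le1/(8w)$ and $\|\Gamma^{-1}\|\le14w$. Lemma~\ref{lem:op} gives $\|\Rtr^N_\bB(\Gamma)\|\le7w$. Hence $\cC_\bA(\Omega-\Rtr^N_\bB(\Gamma))\ge2w$.
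\end{proof}

\begin{remarks}
\item \textbf{Range of validity.} For $\Omega=\Omega(\omega,Z)$, the hypothesis $\cC_\bM(\Omega)\ge\delta$ means $\omega\ge\|Z-\bM\|+\delta$. On this whole range, the errors in (i) and (ii) vanish for $K=o(N)$. The literal form \eqref{eq:main} is obtained for $K=o(N)$ at large $\omega$, and for $K=o(N^{2/3})$ on the whole range.
\item \textbf{Random blocks.} If $\bA,\bB$ are random and independent of $\bV$, the result applies conditionally on them.
\item \textbf{The regime $\omega=-i\varepsilon$.} Here case (D) applies, with $\delta=\varepsilon$. After an arbitrarily small perturbation, $\Lambda_\bB$ defines through \eqref{eq:Rfree} a branch $\widetilde\Rtr_\bB$ near $\Gamma':=\cG^N_\bB(\Lambda_\bB)$. By \eqref{eq:loop}, with probability at least $1-e^{-t}$,
\[
\Gamma'=\cG^N_\bM(\Omega)+O(\eta),\qquad
\cG^N_\bM(\Omega)=\cG^N_\bA\bigl(\Omega-\widetilde\Rtr_\bB(\Gamma')\bigr)+O(\eta).
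\]
\end{remarks}

\section{Fixed \texorpdfstring{$K$}{K} and annealed ensembles}
\label{sec:fixed}

Fix $K$. Let $\bA,\bB$ be deterministic and bounded in norm uniformly in $N$, and assume that the blocks of each converge in joint $*$-distribution. By asymptotic freeness \cite{Voi98,MS}, the Hermitizations of the two summands of $\bM$ converge almost surely in distribution to self-adjoint $\mathsf a,\mathsf b\in\MK d\otimes\mathscr A$ that are free over $\MK d$. Here $(\mathscr A,\tau)$ is a von Neumann algebra with a faithful normal trace. Thus $\cG_\bB(\Lambda)=(\mathrm{id}\otimes\tau)[(\Lambda-\mathsf b)^{-1}]$, and similarly for $\bA$ and $\bM$. Define the open set
\[
\mathcal D_\bM:=\bigl\{\Omega\in\Herm_d:\ \liminf_N\E\lambda_{\min}(\cC_\bM(\Omega))>0\bigr\},
\]
and likewise $\mathcal D_\bA,\mathcal D_\bB$. On these sets $\cG^N\to\cG$ almost surely, by \eqref{eq:conc} and polynomial approximation.

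\begin{result}\label{res:fixed}
The limit $\Htr^K_\bB$ exists and is real analytic on the open set $\cG_\bB(\mathcal D_\bB)$, and \eqref{eq:conj} holds for every $\Omega\in\mathcal D_\bM$. For each $Z$, it also holds at $\Omega(\omega,Z)$ for all $\omega$ in the lower half-plane outside a discrete set, with $\Rtr^K_\bB$ replaced by an analytic continuation.
\end{result}

\begin{proof}
Inequality \eqref{eq:mono} also holds with $\mathsf b$ in place of $H$. So $\cG_\bB$ is an analytic diffeomorphism from $\{\Lambda:\Lambda-\mathsf b\text{ positive invertible}\}\supset\mathcal D_\bB$ onto an open set. For $\Lambda\in\mathcal D_\bB$ and $\Gamma=\cG_\bB(\Lambda)$, \eqref{eq:sphA} gives
\[
2\Htr^K_\bB(\Gamma)=\Tr\Lambda\Gamma-d-\log\det\Gamma-(\Tr\otimes\tau)\log(\Lambda-\mathsf b).
\]
The right side is stationary in $\Lambda$. Hence $\Rtr^K_\bB(\Gamma)=\Lambda-\Gamma^{-1}$.

Let $\Omega\in\mathcal D_\bM$. Lemma~\ref{lem:loop} applies for large $N$, and $\bar\gf\to\cG_\bM(\Omega)$. Every limit point $\Lambda$ of $\Lambda_\bB$ satisfies $\Lambda-\mathsf b\ge c_1$ and $\cG_\bB(\Lambda)=\cG_\bM(\Omega)$. By injectivity $\Lambda_\bB$ converges, and its limit then lies in $\mathcal D_\bB$. The same holds for $\Lambda_\bA$. Passing to the limit in \eqref{eq:loop} gives \eqref{eq:conj}.

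For the continuation we use the subordination theorem of \cite{BMS}. It provides analytic maps $\Lambda_{\mathsf a},\Lambda_{\mathsf b}$ on $\{\im\Omega<0\}$, with imaginary parts at most $\im\Omega$, such that
\[
\cG_\bM(\Omega)=\cG_\bA(\Lambda_{\mathsf a})=\cG_\bB(\Lambda_{\mathsf b}),\qquad
\Lambda_{\mathsf a}+\Lambda_{\mathsf b}=\Omega+\cG_\bM(\Omega)^{-1}.
\]
The map $X\mapsto\cG_\bB(X^{-1})=X+O(\|X\|^2)$ is biholomorphic near $0$. So all $\Lambda$ with small $\|\Lambda^{-1}\|$ give the same branch, which extends $\Rtr^K_\bB$. At $\Omega(\omega,Z)$ we have $\|\Lambda_{\mathsf b}^{-1}\|\le1/|\im\omega|$. For large $|\im\omega|$ we are therefore on that branch, and the Jacobian of $\cG_\bB$ at $\Lambda_{\mathsf b}$ is nonzero. This Jacobian is analytic in $\omega$, so its zeros are discrete. Along any path that avoids them, the local inverses of $\cG_\bB$ at $\Lambda_{\mathsf b}$ continue $\Rtr^K_\bB$, with value $\Lambda_{\mathsf b}-\cG_\bM(\Omega)^{-1}=\Omega-\Lambda_{\mathsf a}$.
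\end{proof}

The annealed transform is sensitive to rare events, and self-averaging of the resolvent does not control it.

\begin{result}\label{res:annealed}
With the annealed convention, \eqref{eq:conj} is false in general. It holds for large real $\omega$ if $\bA$ is as above and the random matrix $\bB$ satisfies the following two conditions.
\begin{enumerate}[label=(\alph*)]
\item $\E e^{aN\|\bB\|}\le e^{a'N}$ for some $a,a'>0$.
\item There is a limit $\mathsf b$ such that, for all $L,\epsilon>0$ and each $*$-word $w$ in the blocks,
\[
\frac1N\log\Prob\Bigl(\|\bB\|\le L,\ \bigl|\tfrac1N\Tr w(\bB)-\tau(w(\mathsf b))\bigr|>\epsilon\Bigr)\longrightarrow-\infty .
\]
\end{enumerate}
\end{result}

\begin{proof}
Take $K=1$ and $\bA=0$. Let $\bB$ be a Ginibre matrix with entry variance $1/N$ with probability $N^{-2}$, and $0$ otherwise. Almost surely $\bB=0$ for large $N$, so $\cG_\bM(\Omega)=\Omega^{-1}$. However,
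\[
\E I_\bB(\Gamma)=1-N^{-2}+N^{-2}e^{N\Gamma_{11}\Gamma_{22}},
\]
so the annealed transform is $\diag(\Gamma_{22},\Gamma_{11})$. At $Z=0$, \eqref{eq:conj} would read $\omega^{-1}=(\omega-\omega^{-1})^{-1}$, which is false.

Now assume (a) and (b), and put $L=2(a'+1)/a$. By Borel--Cantelli, almost surely $\|\bB\|\le L$ for large $N$ and $\bB$ converges in distribution. So Result~\ref{res:fixed} applies to almost every realization. Let $\Gamma=\cG_\bB(\Lambda)$ with $\Lambda>L'$, where $L'>L+1$ is so large that $\Tr\Gamma\le\min(a/2,1/(2L))$.

We have $|\log I_\bB(\Gamma)|\le N\|\bB\|\Tr\Gamma$. By (a), the event $\|\bB\|>L$ contributes at most $e^{-N}$ to $\E I_\bB(\Gamma)$. On its complement, $|\log I_\bB(\Gamma)|\le N/2$. There, by (b) and polynomial approximation, $\cG^N_\bB(\Lambda)$ and $N^{-1}\log\det\cC_\bB(\Lambda)$ are within $\epsilon$ of their limits, except with superexponentially small probability. By \eqref{eq:sphA}, the annealed and almost sure transforms thus agree on the open set $\cG_\bB(\{\Lambda>L'\})$. For large $\omega$, this set contains $\cG_\bM(\Omega(\omega,Z))=\omega^{-1}+O(\omega^{-2})$, as one sees by inverting $X\mapsto\cG_\bB(X^{-1})$ near $0$.
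\end{proof}

\section{Example: the error \texorpdfstring{$K/N$}{K/N} is attained}
\label{sec:example}

\begin{result}\label{res:sharp}
There is a universal $c>0$ such that the following holds for every even $N\ge50$ and every $K\le N/2$. With $\bA=0$ and $\Omega=\Omega(11,-\1_K)$, there is $\bB$ with $\|\bB\|=1$ for which the left sides of (i) and of \eqref{eq:main} are at least $cK/N$, for every $\bV$.
\end{result}

\begin{proof}
Suppose first that $N\ge50K$. Take $\bB=\1_K\otimes\mathbf s$ with $\mathbf s=\diag(\1_{N/2},-\1_{N/2})$. After a unitary change of basis in $\C^{2K}$,
\[
\widehat\bB=J\otimes\mathbf s,\quad J=\diag(1,-1),\quad\Omega=\diag(10,12),\quad
\Gamma=\diag(\theta_1,\theta_2)=\diag\bigl(\tfrac{10}{99},\tfrac{12}{143}\bigr),
\]
where each entry multiplies $\1_K$. Thus $\Omega-\Gamma^{-1}=\diag(\frac1{10},\frac1{12})$.

The exponent of the spherical integral is $N\Tr\Theta S$, with $\Theta=\diag(\theta_1,-\theta_2)$ and $S=W\mathbf sW^*$. The matrix $(\1+S)/2$ is a Jacobi ensemble \cite{Col}. Under $\mu_{\bB,\Gamma}$, the density of $S$ on $\{-\1<S<\1\}$ is therefore proportional to
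\[
\det(\1-S^2)^{n}\,e^{N\Tr\Theta S},\qquad n=N/2-2K .
\]
By symmetry $\E S=\diag(r_1,-r_2)$ with $|r_a|\le1$. By \eqref{eq:Rmoment}, $\Rtr^N_\bB(\Gamma)=\diag(r_1,r_2)$.

We integrate by parts twice. For $X\in\Herm_d$, the vector field $X-SXS$ has divergence $-2d\Tr XS$, and the derivative of $n\log\det(\1-S^2)$ along it is $-2n\Tr XS$. Since $2d+2n=N$,
\[
\E S=\Theta-\E[S\Theta S].
\]
Next, the untilted law is invariant under unitary conjugation. Applying the complexified generator $S\mapsto[E_{ij},S]$, with $E_{ij}$ a matrix unit, to the function $S_{ij}e^{N\Tr\Theta S}$ gives
\[
N(\Theta_{ii}-\Theta_{jj})\,\E|S_{ij}|^2=\E[S_{ii}-S_{jj}].
\]
Take the normalized trace of the lower diagonal block in the first identity and insert the second. We obtain
\begin{equation}\label{eq:r2}
r_2-\theta_2(1-r_2^2)=\frac KN\,\frac{\theta_1(r_1+r_2)}{\theta_1+\theta_2}-\theta_2v,
\qquad v:=\frac1K\E\|S_{(2)}-\E S_{(2)}\|_F^2,
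\end{equation}
where $S_{(2)}$ is the lower $K\times K$ diagonal block. The potential $n\sum_k k^{-1}\Tr S^{2k}$ has Hessian at least $2n$. By Brascamp--Lieb, $v\le K/(N-4K)\le\frac{50}{46}K/N$.

Suppose that $|r_1-\frac1{10}|$ and $|r_2-\frac1{12}|$ are both at most $K/(200N)\le10^{-4}$. Then $r_1+r_2\ge0.183$. Since $\theta_1/(\theta_1+\theta_2)\ge0.546$, the right side of \eqref{eq:r2} is at least $(0.099-0.092)K/N=0.007K/N$. The left side vanishes at $r_2=\frac1{12}$ and is $1.2$-Lipschitz on $[-1,1]$, so it is at most $0.006K/N$. This is a contradiction. Hence
\[
\|\Gamma^{-1}+\Rtr^N_\bB(\Gamma)-\Omega\|_2\ge\frac{K}{300N}.
\]
Here $\cG^N_\bA(\Lambda)=\Lambda^{-1}$, and both $\Gamma^{-1}$ and $\Omega-\Rtr^N_\bB(\Gamma)$ have norm at most $13$. So the left side of \eqref{eq:main} is at least $13^{-2}$ times this quantity.

If $K>N/50$, put $K'=\lfloor N/50\rfloor\ge N/100$ and $\bB=\diag(\1_{K'},0)\otimes\mathbf s$. Then $I_\bB$ depends only on a principal $2K'\times2K'$ submatrix of $\Gamma$. The previous bounds hold with $K'$ in place of $K$, up to a factor $\sqrt{K'/K}\ge50^{-1/2}$.
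\end{proof}

\begin{remarks}
\item \textbf{The threshold.} This example satisfies the large-$\omega$ condition in (iii). Hence \eqref{eq:main} holds with an error that vanishes uniformly in $\bA,\bB$ when $K=o(N)$, and it does not along any sequence of even $N$ with $K/N\not\to0$.
\item \textbf{Positivity is needed.} Take $K=1$, $\bA=0$, $Z=0$, $0<\omega<1$, and let $\bB$ be a rank-one projection. Then $\cC_\bM(\Omega)$ has a bounded inverse and a single negative eigenvalue. In the basis above, $\Gamma=\diag(\theta_1,\theta_2)\to\omega^{-1}\1$, so $\Omega-\Gamma^{-1}\to0$. On the other hand, $I_\bB=\E e^{N(\theta_1x_1-\theta_2x_2)}$, where $(x_1,x_2)$ has density proportional to $(1-x_1-x_2)^{N-3}$ on the simplex. By Laplace's method the tilted law concentrates at $(1-\omega,0)$. Thus $\Rtr^N_\bB(\Gamma)\to\diag(1-\omega,0)$, and (i) fails. This is the sticking phenomenon of \cite{GM}.
\end{remarks}

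\appendix

\section{Proof of Result~\ref{res:sph}}
\label{app:spherical}

The measure $\mu_{H,\Gamma}$ is a Gaussian measure conditioned on its overlap matrix. The comparison with a tilted Gaussian is the idea of \cite{GM}. Since there are now $d^2$ constraints, we avoid any local limit theorem. We first show that conditioning moves the Gaussian vector by a distance $O(d)$. We then insert this bound into an exact formula for $\Rtr^N_H$. Constants depend only on $\kappa$.

\subsection{Reduction}

By \eqref{eq:cov}, replacing $H$ with $\Gamma^{1/2}(H-\Lambda)\Gamma^{1/2}$ reduces the problem to
\[
\Gamma=\1,\qquad\Lambda=0,\qquad H=-G^{-1},\qquad\kappa^{-2}\le G\le\kappa^2 .
\]
Write $q(\phi)=\langle\phi,G^{-1}\phi\rangle$, $\sigma=\sigma_\1$, $I=\int e^{-q}d\sigma$ and $\mu=\mu_{H,\1}$. Set
\[
D:=\1-\ptr[G],\qquad\rho^2:=d^2+N\|D\|_F^2,\qquad\Delta:=\log\det G-Nd-\log I .
\]
We must prove
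\begin{equation}\label{eq:goal}
|\Delta|\le C\rho^2,\qquad\|\Rtr^N_H(\1)+\1\|_F\le C\bigl(d^{3/2}/N+\|D\|_F\bigr).
\end{equation}
On the support of $\sigma$,
\begin{equation}\label{eq:support}
\|\Phi\|=\sqrt N,\qquad|\phi|^2=Nd,\qquad|X\phi|^2=N\|X\|_F^2\quad(X\in\MK d).
\end{equation}
Hence $|\Delta|\le CNd$, and \eqref{eq:Rmoment} gives $\|\Rtr^N_H(\1)\|_F\le C\sqrt d$. This proves \eqref{eq:goal} when $d\ge c_0N$. From now on $d\le c_0N$, with $c_0=c_0(\kappa)$ small.

Let $\gamma$ and $\gamma_0$ be the centered complex Gaussian laws with covariances $G$ and $\1$. For $g\sim\gamma$ and any matrix $T$, Wick's formula gives
\begin{equation}\label{eq:wick}
\Var\langle g,Tg\rangle=\Tr(TGT^*G)\le C\|T\|_F^2 .
\end{equation}
The $(i,j)$ entry of $\ptr[Tgg^*]$ is $N^{-1}\langle g,E_{ji}Tg\rangle$, and $\|E_{ji}T\|_F^2\le N\|T\|^2$. Taking $T=\1$ and $T=G^{-1}$, we get
\begin{equation}\label{eq:fluct}
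N\,\E\|Q(g)-\1\|_F^2+N\,\E\|\ptr[G^{-1}gg^*]-\1\|_F^2\le C\rho^2 .
\end{equation}

\subsection{The free energy and a Gaussian coupling}

\begin{lemma}\label{lem:coupling}
We have $|\Delta|\le C\rho^2$. Moreover, there is a coupling of $\phi\sim\mu$ and $g\sim\gamma$ with $\E|\phi-g|^2\le C\rho^2$.
\end{lemma}

\begin{proof}
Let $\pi(g)=Q(g)^{-1/2}g$. Under $\gamma_0$, the vector $\pi(g)$ has law $\sigma$ and is independent of $Q(g)$.

\emph{Upper bound on $\Delta$.} Let $\mathcal E$ be the event $\|Q(g)-\ptr[G]\|\le\kappa^{-2}/2$. For a unit vector $x\in\C^d$, the variable $N\langle x,Q(g)x\rangle$ is, under $\gamma$, a sum of $N$ independent exponential variables with means at most $\kappa^2$. Bernstein's inequality and a $1/4$-net give $\gamma(\mathcal E^c)\le2\cdot9^{2d}e^{-cN}\le1/2$.

Let $\tilde\gamma=\gamma(\,\cdot\mid\mathcal E)$. The Gibbs variational principle and the contraction of relative entropy under $\pi$ give
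\[
\log I\ge-\E_{\tilde\gamma}\,q(\pi(g))-\KL(\pi_*\tilde\gamma\,\|\,\sigma)
\ge-\E_{\tilde\gamma}\,q(\pi(g))-\KL(\tilde\gamma\,\|\,\gamma_0).
\]
Also $\KL(\tilde\gamma\|\gamma_0)\le\log2-\log\det G+\E_{\tilde\gamma}[|g|^2-q(g)]$. Therefore
\[
\Delta\le\log2+\E_{\tilde\gamma}\bigl[q(\pi(g))-q(g)+|g|^2-Nd\bigr].
\]
With $Q=Q(g)$ and $Y=Q^{-1/2}-\1$, the bracket equals
\[
N\Tr(2Y+Q-\1)+2N\re\Tr\bigl[Y\bigl(\ptr[G^{-1}gg^*]-\1\bigr)\bigr]+q(Yg).
\]
On $\mathcal E$ we have $c\le Q\le C$. Hence
\[
\|Y\|_F\le C\|Q-\1\|_F,\qquad|\Tr(2Y+Q-\1)|\le C\|Q-\1\|_F^2,\qquad q(Yg)\le CN\|Y\|_F^2 .
\]
Since $\tilde\gamma\le2\gamma$, \eqref{eq:fluct} yields $\Delta\le C\rho^2$.

\emph{Lower bound and coupling.} Let $\phi\sim\mu$. Let $S$ be independent of $\phi$, with the law of $Q$ under $\gamma_0$. The law $\nu$ of $\psi:=S^{1/2}\phi$ has density $e^{-q(\pi(\psi))}/I$ with respect to $\gamma_0$. As $\E|\psi|^2=Nd$,
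\[
\KL(\nu\,\|\,\gamma)=\Delta+\E q(\psi)-\E q(\phi).
\]
Put $Y_0=S^{1/2}-\1$. Then $\E\|Y_0\|_F^2\le\E\|S-\1\|_F^2=d^2/N$. By unitary invariance, $\E Y_0=-y\1$ for a scalar $y$. The identity $S=\1+2Y_0+Y_0^2$ shows that $0\le y\le d/(2N)$. By \eqref{eq:support},
\[
\E|\psi-\phi|^2\le d^2,\qquad
|\E q(\psi)-\E q(\phi)|=|\E q(Y_0\phi)-2y\,\E q(\phi)|\le Cd^2 .
\]
Relative entropy is nonnegative, so $\Delta\ge-Cd^2$. By the first part, $\KL(\nu\|\gamma)\le C\rho^2$. Talagrand's inequality \cite{Tal} bounds the quadratic Wasserstein distance by $W_2(\nu,\gamma)^2\le\|G\|\KL(\nu\|\gamma)$. The triangle inequality then gives $W_2(\mu,\gamma)\le C\rho$.
\end{proof}

Let $(X_\alpha)_{\alpha\le d^2}$ be an orthonormal basis of $\Herm_d$, and set
\[
\Pi(T):=\sum_\alpha X_\alpha TX_\alpha=\1_d\otimes(\Tr\otimes\,\mathrm{id})(T),\qquad
P(\phi):=\frac1N\Pi(\phi\phi^*)=\frac1N\1_d\otimes\overline{\Phi^*\Phi}.
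\]
The map $\Pi/d$ is a trace-preserving conditional expectation. So $\Pi$ is self-adjoint, $\|\Pi(T)\|\le d\|T\|$ and $\|\Pi(T)\|_F\le d\|T\|_F$.

\begin{lemma}\label{lem:P}
$\E_\mu\|\ptr[GP(\phi)G]\|_F\le C\sqrt d\,\rho/N$.
\end{lemma}

\begin{proof}
Use the coupling of Lemma~\ref{lem:coupling}, and view vectors as $d\times N$ matrices. Let $g'$ be obtained from $g$ by lowering to $\sqrt N$ every singular value that exceeds $\sqrt N$. This is the Euclidean projection onto the convex set $\{\|\cdot\|\le\sqrt N\}$, which contains $\phi$. Hence $h:=\phi-g'$ satisfies $|h|\le|\phi-g|$ and $\|h\|\le2\sqrt N$. Moreover,
\[
P(\phi)\le2P(g')+2P(h)\le2P(g)+2P(h).
\]
The Frobenius norm is monotone on positive matrices, so we may treat the two terms separately. By \eqref{eq:T},
\[
\|\ptr[GP(h)G]\|_F\le\frac{C}{\sqrt N}\|P(h)\|_F\le\frac{C\sqrt d}{N^{3/2}}\,\|h\|\,|h|\le\frac{C\sqrt d}{N}\,|\phi-g| .
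\]
The expectation of the right side is at most $C\sqrt d\,\rho/N$.

For the Gaussian term, $\E P(g)=\Pi(G)/N\le Cd/N$. So the mean of $\ptr[GP(g)G]$ has Frobenius norm at most $Cd^{3/2}/N$. The $(i,j)$ entry of $\ptr[GP(g)G]$ is $N^{-2}\langle g,\Pi(GE_{ji}G)g\rangle$. By \eqref{eq:wick}, its variance is at most $Cd^2/N^3$. These variances sum to at most $Cd^4/N^3\le Cd^3/N^2$. Since $d\le\rho$, the lemma follows.
\end{proof}

\subsection{An exact formula for the gradient}

Under $\gamma$, the matrix $Q$ has a density $p(\Gamma)\propto(\det\Gamma)^{N-d}I_H(\Gamma)$ on the positive cone. The conditional law of the vector given $Q=\Gamma$ is $\mu_{H,\Gamma}$. In particular,
\begin{equation}\label{eq:score0}
\frac1N\nabla\log p(\1)=\Rtr^N_H(\1)+\Bigl(1-\frac dN\Bigr)\1 .
\end{equation}
We compute the left side by Malliavin's integration by parts \cite{Nua}, in finite dimension.

Write $X^{(\alpha)}=\Tr XX_\alpha$ for the coordinates of $X\in\Herm_d$. Let $\partial_\alpha$ be the derivative along the real vector field $\phi\mapsto\frac12GX_\alpha\phi$. This field has divergence $N\,\ptr[G]^{(\alpha)}$, and $\partial_\alpha q=NQ^{(\alpha)}$. For smooth compactly supported $f$ we get
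\begin{equation}\label{eq:ibp}
\E_\gamma[\partial_\alpha f]=N\,\E_\gamma\bigl[f\,(Q-\ptr[G])^{(\alpha)}\bigr].
\end{equation}
Define the real symmetric matrix
\[
m_{\alpha\beta}(\phi):=\partial_\alpha Q^{(\beta)}=\frac1N\re\langle X_\beta\phi,GX_\alpha\phi\rangle,
\]
viewed as an operator on $\Herm_d$. It is invertible whenever $Q>0$. By \eqref{eq:support},
\begin{equation}\label{eq:m}
\kappa^{-2}\le m(\phi)\le\kappa^2\qquad\text{for \emph{every} $\phi$ with }Q(\phi)=\1 .
\end{equation}
Define $b(\phi)\in\Herm_d$ by
\[
b^{(\lambda)}:=\frac1N\sum_{\alpha,\beta}(m^{-1})_{\beta\alpha}\,\partial_\alpha m_{\lambda\beta}.
\]
Then $\sum_\alpha\partial_\alpha(m^{-1})_{\lambda\alpha}=-N(m^{-1}b)^{(\lambda)}$.

Let $F$ be smooth with compact support in the positive cone. Apply \eqref{eq:ibp} to $f=F(Q)(m^{-1})_{\lambda\alpha}$ and sum over $\alpha$. This gives
\[
\E_\gamma[\nabla F(Q)]=N\,\E_\gamma\bigl[F(Q)\,m^{-1}(Q-\ptr[G]+b)\bigr].
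\]
The left side also equals $-\E_\gamma[F(Q)\nabla\log p(Q)]$. Conditional expectations given $Q=\Gamma$ are continuous in $\Gamma$, so we may identify the two expressions at $\Gamma=\1$. With \eqref{eq:score0}, we obtain the exact formula
\begin{equation}\label{eq:score}
\Rtr^N_H(\1)+\1=\frac dN\,\1-\E_\mu\bigl[m^{-1}(D+b)\bigr].
\end{equation}

\subsection{Conclusion}

It remains to bound $b$. Differentiating $m$ gives
\[
\partial_\alpha m_{\lambda\beta}=\frac1{2N}\re\Bigl[\langle X_\lambda GX_\alpha\phi,GX_\beta\phi\rangle+\langle X_\lambda\phi,GX_\beta GX_\alpha\phi\rangle\Bigr].
\]
Put $\mathcal K(T):=N^{-1}\sum_{\alpha,\beta}(m^{-1})_{\beta\alpha}X_\beta TX_\alpha$. For $X\in\Herm_d$ we then have
\begin{equation}\label{eq:b}
\Tr Xb=\frac12\Tr\bigl(X\,\ptr[G\,\mathcal K(\phi\phi^*)\,G]\bigr)+\frac1{2N}\re\langle X\phi,G\,\mathcal K(G)\phi\rangle .
\end{equation}
Write $\mathcal K$ in an orthonormal eigenbasis of $m$. By \eqref{eq:m}, $0\le\mathcal K(T)\le\kappa^2\Pi(T)/N$ for every $T\ge0$. Hence
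\[
0\le\mathcal K(\phi\phi^*)\le\kappa^2P(\phi),\qquad\|\mathcal K(G)\|\le Cd/N .
\]
By \eqref{eq:support}, the last term of \eqref{eq:b} is at most $C\|X\|_F\,d^{3/2}/N$ in absolute value. With Lemma~\ref{lem:P},
\[
\E_\mu\|b\|_F\le C\,\E_\mu\|\ptr[GP(\phi)G]\|_F+\frac{Cd^{3/2}}N
\le\frac{C\sqrt d\,\rho}N\le C\Bigl(\frac{d^{3/2}}N+\|D\|_F\Bigr).
\]
Inserting this and \eqref{eq:m} into \eqref{eq:score} proves the second bound in \eqref{eq:goal}. The first is Lemma~\ref{lem:coupling}. \qed

\section{Proof of Lemma~\ref{lem:loop}}
\label{app:loop}

Write $d=2K$, $U=\1_d\otimes\bV$, $A=\widehat\bA$, $B=U\widehat\bB U^*$ and $\cC=\Omega-A-B$. A bar denotes the expectation over $\bV$.

\subsection{Regularization and concentration}

In case (H), let $G=F(\cC)$ with $F(x)=1/\max(x,\delta/4)$. Then $c\le G\le C$. Moreover $G=\cC^{-1}$ on the open event $\mathcal E=\{\cC>\delta/4\}$, and $\Prob(\mathcal E^c)\le e^{-cN}$ by \eqref{eq:conc}.

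In case (D), let $G=\cC^{-1}$ and let $\mathcal E$ be the whole space. Then $\|G\|\le1/\delta$ and $\im G\ge\delta GG^*\ge c$.

Set
\[
\gf=\ptr[G],\qquad f_\bA=\ptr[GA],\qquad f_\bB=\ptr[GB].
\]
The lower bounds on $G$ or $\im G$ pass to $\bar G$ and $\bar\gf$. Hence $\bar G^{-1}$ and $\bar\gf^{-1}$ are $O(1)$.

A Lipschitz function of a Hermitian matrix is Lipschitz for $\|\cdot\|_F$, with the same constant. In both cases $G$, $GA$ and $GB$ are therefore $C\sqrt d$-Lipschitz functions of $\bV$ for the Frobenius norms. By \eqref{eq:T}, $\gf$, $f_\bA$ and $f_\bB$ are $C\sqrt{d/N}$-Lipschitz. Apply \eqref{eq:conc} to $\re\langle x,\gf y\rangle$, with $x,y$ in a $1/4$-net of the unit sphere of $\C^d$. There are at most $9^{4d}$ such pairs, so
\begin{equation}\label{eq:gconc}
\Prob\Bigl(\|\gf-\bar\gf\|>C\,\frac{d+\sqrt{dt}}N\Bigr)\le e^{-t}\qquad(t\ge0).
\end{equation}
This proves the last assertion of the lemma. It also gives $\E\|\gf-\bar\gf\|\le Cd/N$. The same bounds hold for $f_\bA$ and $f_\bB$.

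\subsection{Loop equations}

Let $Y\in\Herm_N$, identified with $\1_d\otimes Y$. The mean of $G$ is unchanged under $\bV\mapsto e^{iuY}\bV$. On $\mathcal E$, the derivative of $G$ at $u=0$ is $iG[Y,B]G$. Everywhere, the difference quotients are bounded by $C\sqrt d\|Y\|_F$. Hence
\[
\bigl\|\E\bigl[G[Y,B]G\bigr]\bigr\|\le C\sqrt d\,e^{-cN}\|Y\|_F .
\]
By linearity this extends to all $Y\in\MK N$. The matrix units $e_{ab}$ of $\MK N$ satisfy $N^{-1}\sum_{a,b}e_{ba}Te_{ab}=\ptr[T]$. Take $Y=e_{ab}$, multiply on the left by $e_{ba}/N$, and sum over $a,b$. We get
\[
\E[\gf BG-f_\bB G]=O\bigl(N\sqrt d\,e^{-cN}\bigr)=O(1/N).
\]
By concentration, $\E[BG]=\bar\gf^{-1}\bar f_\bB\,\bar G+O(d/N)$. Define
\[
\Lambda_\bA:=\Omega-\bar\gf^{-1}\bar f_\bB,\qquad\Lambda_\bB:=\Omega-\bar\gf^{-1}\bar f_\bA .
\]
Since $\E[\cC G]=\1+O(e^{-cN})$, we obtain $(\Lambda_\bA-A)\bar G=\1+O(d/N)$.

The same argument applies to $G'=U^*GU$, with the roles of $\bA$ and $\bB$ exchanged. Indeed $\bV^*$ is Haar distributed, and $\ptr$ is invariant under conjugation by $U$. Thus
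\begin{equation}\label{eq:inv}
\Lambda_\bA-\widehat\bA=(\E G)^{-1}+O(d/N),\qquad\Lambda_\bB-\widehat\bB=(\E G')^{-1}+O(d/N).
\end{equation}
Finally, applying $\ptr$ to $\E[G\cC]=\1+O(e^{-cN})$ gives $\bar\gf\Omega-\bar f_\bA-\bar f_\bB=\1+O(e^{-cN})$. This is the third estimate in \eqref{eq:loop}.

In case (H), \eqref{eq:inv} shows that the anti-Hermitian parts of $\Lambda_\bA$ and $\Lambda_\bB$ are $O(d/N)$. We may therefore replace both matrices by their Hermitian parts. Since $(\E G)^{-1},(\E G')^{-1}\ge\delta/4$, we get $\cC_\bA(\Lambda_\bA),\cC_\bB(\Lambda_\bB)\ge\delta/8$ when $d/N$ is small.

In case (D), $(\E G)^{-1}$ and $(\E G')^{-1}$ have imaginary parts at most $-c$. So $\im\Lambda_\bA,\im\Lambda_\bB\le-c/2$ when $d/N$ is small.

In both cases we may invert \eqref{eq:inv} and apply $\ptr$. This gives the first two estimates in \eqref{eq:loop}. \qed

\end{document}
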